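\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}_p}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vr}{\varrho}
\newcommand{\dv}{\operatorname{div}}

\title{\bf Optimal rates of convergence for the Cauchy problem\\ for the fast $p$-Laplace evolution equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonnegative solutions of $\partial_tu=\Delta_pu$ in $\rn$, where $N\ge2$ and $1<p<2$. For $p>\frac{2N}{N+1}$ we prove that every solution which converges to the Barenblatt solution uniformly in relative error does so at the rate $t^{-\min\{1,\beta\}}$, where $\beta=(p-N(2-p))^{-1}$. After a translation in space the rate is $1/t$. Both rates are optimal, and the data enter the estimates only through an explicit time scale. We obtain weighted gradient estimates with the same rates, without radial symmetry. This answers three questions of Bonforte, Chlebicka and Simonov. For $p\le\frac{2N}{N+1}$ we prove convergence to pseudo-Barenblatt profiles under conditions on the initial datum alone. The rate we find is optimal when differences of such profiles are integrable. The proofs combine a linearisation away from the critical point of the profile with one-dimensional maximum principles.
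\end{abstract}

\section{Introduction}

This paper concerns the asymptotic behaviour of solutions to
\begin{equation}\tag{CPLE}\label{CPLE}
\partial_tu=\dv\ba(\nabla u)\quad\text{for }t>0,\ x\in\rn,\qquad u(0,\cdot)=u_0\ge0,
\end{equation}
where $\ba(\zeta)=|\zeta|^{p-2}\zeta$, $1<p<2$ and $N\ge2$. We set
\[
m=p-1,\qquad q=\frac p{p-1},\qquad k=\frac{p-1}{2-p},\qquad \kappa=p-N(2-p).
\]
If $R(t)>0$ solves $R'=R^{1-\kappa}$, the change of variables $u(t,x)=R^{-N}v(\tau,y)$, $\tau=\log R$, $y=x/R$, leads to
\begin{equation}\tag{R-CPLE}\label{R}
\partial_\tau v=\dv\big(\ba(\nabla v)+yv\big).
\end{equation}
This equation has the stationary solutions $V_D(y)=\big(D+\frac{2-p}p|y|^q\big)^{-k}$, $D>0$. They are integrable exactly when $\kappa>0$, that is, when $p>p_c:=\frac{2N}{N+1}$. We treat the two sides of $p_c$ in turn.

\subsection{The good fast diffusion range: $p_c<p<2$}

Put $\beta=1/\kappa$ and $R(t)=(\kappa t)^\beta$. The Barenblatt solution of mass $M$ is $\B_M(t,x)=R^{-N}V_D(x/R)$, where $\int V_D=M$. Let $u_0\ge0$ have mass $M\in(0,\infty)$. Bonforte, Simonov and Stan \cite[Theorem 1.1]{BSS} proved that $u(t)/\B_M(t)\to1$ uniformly in $\rn$ if and only if
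\[
\|u_0\|_{\X}:=\sup_{L>0}L^{\frac p{2-p}-N}\int_{|x|\ge L}u_0\,dx<\infty .
\]
Bonforte, Chlebicka and Simonov \cite[Theorem 1]{BCS} obtained a rate $t^{-\sigma}$ for some $\sigma(N,p)>0$, except when $(N,p)=(2,\frac32)$. Their entropy method needs a finite moment of order $q$, which the profiles have only for $p$ above an exponent $p_M\in(p_c,2)$. For $p\le p_M$ they therefore assume that the rescaled datum satisfies
\begin{equation}\tag{H}\label{H}
V_{D_1}\le v_0\le V_{D_2}\qquad\text{for some }D_1>D_2>0 .
\end{equation}
This excludes, for instance, all compactly supported data. They ask whether \eqref{H} can be removed, what the optimal rate is, and whether the gradients of non-radial solutions converge in a natural weighted norm. The optimal rate conjectured in \cite[Table 1]{BCS} is $t^{-\min\{1,\beta\}}$. Our main result proves this conjecture for all data in $\X$.

\begin{theo}[Optimal rates in relative error]\label{T1}
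Let $N\ge2$ and $p_c<p<2$. Let $u$ solve \eqref{CPLE} with $0\le u_0\in L^1(\rn)\cap\X$ of mass $M>0$, and set $t_\star=\|u_0\|_{\X}^{2-p}$. There is $C=C(N,p)$ such that
\begin{equation}\label{rate1}
\Big\|\frac{u(t,\cdot)}{\B_M(t,\cdot)}-1\Big\|_{L^\infty(\rn)}\le C\Big(\frac{t_\star}t\Big)^{\min\{1,\beta\}}\qquad\forall\,t\ge t_\star .
\end{equation}
Moreover, there is $x_\infty\in\rn$ with $|x_\infty|\le C(M^{p-2}t_\star)^\beta$ such that
\begin{equation}\label{rate2}
\Big\|\frac{u(t,\cdot)}{\B_M(t,\cdot-x_\infty)}-1\Big\|_{L^\infty(\rn)}\le C\,\frac{t_\star}t\qquad\forall\,t\ge t_\star .
\end{equation}
\end{theo}

\begin{rem}
The hypothesis $u_0\in\X$ is necessary, by \cite{BSS}. The optimality of both rates follows from the shifted Barenblatt solutions considered in \cite{BCS}. Take $u(t,x)=\B_M(t+1,x-x_0)$ with $x_0\ne0$. Its quotient by any space translate of $\B_M(t)$ tends to $(1+1/t)^{1/(2-p)}$ as $|x|\to\infty$. If $\beta<1$, its quotient by $\B_M(t)$ differs from $1$ by a quantity of order $t^{-\beta}$ at some points with $|x|\sim t^\beta$.
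\end{rem}

\begin{theo}[Convergence of gradients]\label{T2}
In the setting of Theorem \ref{T1}, for $t\ge Ct_\star$ and $x\neq0$,
\begin{align*}
|\nabla u(t,x)-\nabla\B_M(t,x)|&\le C\Big(\frac{t_\star}t\Big)^{\min\{1,\beta\}}\frac{\B_M(t,x)}{|x|},\\
|\nabla u(t,x+x_\infty)-\nabla\B_M(t,x)|&\le C\,\frac{t_\star}t\,\frac{\B_M(t,x)}{|x|}.
\end{align*}
\end{theo}

We have $\B_M\le Ct^{\frac1{2-p}}|x|^{-\frac p{2-p}}$, and $\|\nabla u(t)\|_\infty$ is bounded for large $t$. Hence Theorem \ref{T2} gives
\[
t^{-\frac1{2-p}}\big\|(1+|x|^{\frac2{2-p}})(\nabla u(t)-\nabla\B_M(t))\big\|_{L^\infty(\rn)}=O\big(t^{-\min\{1,\beta\}}\big).
\]
Convergence to zero of this quantity is open problem (iii) of \cite{BCS}.

\medskip
\noindent\emph{Related results.} Earlier rates for \eqref{CPLE}, in entropy and in $L^1$, are due to Del Pino and Dolbeault \cite{DD} and Agueh \cite{Ag} for $p$ near $2$. Agueh, Blanchet and Carrillo \cite{ABC} introduced linearised entropies under \eqref{H}; see \cite{BCS} for a discussion of their proofs.

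For the fast diffusion equation $\partial_tu=\Delta u^m$ the rate $1/t$ is known. Carrillo and V\'azquez \cite{CV} proved it for radial solutions, by comparing the masses contained in balls. Kim and McCann \cite{KM} proved it for $m\le\frac N{N+2}$ under a moment condition. Denzler, Koch and McCann \cite{DKM} treated the whole mass-preserving range, with an extra condition at $m=\frac N{N+2}$. The approach of \cite{DKM} rests on the differentiability of the flow at the profile. For \eqref{CPLE} the obstacle is that $\ba$ is singular at the origin, while $\nabla v$ and $\nabla V_D$ vanish at different points. In addition, the centre of mass is not conserved.

\medskip
\noindent\emph{The method.} Suppose that the relative error is at most $\ve$. Outside a ball of radius $C\ve^{1/q}$ we show that the equation is a quadratic perturbation of its linearisation. As in \cite{DM,DKM}, we then use spherical harmonics. We control the radial part through its mass function, as in \cite{CV}, the first harmonics through a moment function, and the rest through its $L^2$ norm on spheres. Each of these satisfies a one-dimensional parabolic inequality with an explicit supersolution that decays at the required rate. A singular supersolution shows that the excluded ball contributes only $O(\ve^{1+\alpha})$. The outcome is a Duhamel inequality for the relative error itself (Proposition \ref{duh}). The exponent $p_M$ plays no role.

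\subsection{The very fast diffusion range: $1<p\le p_c$}

Here the $V_D$ correspond to pseudo-Barenblatt solutions. For $p<p_c$ these vanish at a finite time $T$, and $e^{-\tau}$ is a multiple of $(T-t)^{1/|\kappa|}$. Define
\begin{equation}\label{lam}
\vt_*=\frac12\Big(k+1-\frac Nq\Big),\qquad \lambda_\vt=\frac pk\,\vt(2\vt_*-\vt),\qquad
\Lambda=\lambda_{\vt_*}=\frac{[p-N(2-p)(p-1)]^2}{4p(p-1)(2-p)} .
\end{equation}
Note that $\lambda_1=\kappa$. Differences of profiles are integrable exactly when $\vt_*>0$, that is, when $N<\frac p{(2-p)(p-1)}$.

For $\vt_*>0$ and $p\ne\frac32$, convergence and a rate are proved in \cite[Theorems 4 and 5]{BCS} under \eqref{H} and further hypotheses on the solution at all large times. These are conservation of relative mass, an entropy identity, and uniform regularity and gradient bounds. They are verified there for a class of radial data. The case $\vt_*\le0$ is left open for non-radial data.

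\begin{theo}\label{T3}
Let $N\ge2$ and $1<p\le p_c$, and let $v$ solve \eqref{R} with a datum $v_0$ satisfying \eqref{H}.
\begin{enumerate}
\item[(i)] Let $\vt_*>0$, and define $D$ by $\int(v_0-V_D)\,dy=0$. Then, for a constant $C=C(N,p,v_0)$,
\[
\|v(\tau)/V_D-1\|_{L^\infty(\rn)}\le Ce^{-\Lambda\tau}\qquad\forall\,\tau\ge0 .
\]
The exponent $\Lambda$ cannot be increased.
\item[(ii)] Let $\vt_*\le0$, and suppose that $|v_0/V_D-1|\le K(1+|y|^q)^{\vt-1}$ for some $D,K>0$ and $\vt<0$. Then $\|v(\tau)/V_D-1\|_{L^\infty(\rn)}\to0$. If $\vt_*<0$, this norm is $O(e^{-\lambda\tau})$ with $\lambda=\lambda_{\max\{\vt,\vt_*\}}>0$.
\end{enumerate}
\end{theo}

By \eqref{H} and comparison, $|v/V_D-1|\le C(1+|y|^q)^{-1}$. So the relative error also tends to zero in each $L^\ell$ with $\ell>N/q$, and it does so exponentially if $\vt_*\neq0$. The number $\Lambda$ already appears in \cite[Theorem 2]{BCS}, for $p_c<p\le p_M$. For the fast diffusion equation, results of type (i) go back to \cite{BBDGV}. Rates that depend on the tail, proved by barriers as in (ii), go back to \cite{FVWY}.

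\medskip
\noindent{\bf Organization.} Section \ref{S2} collects known facts and radial barriers. Section \ref{S3} contains the linearisation, and Section \ref{S4} the Duhamel inequality. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}. Section \ref{S7} lists what remains open.

\section{Preliminary information}\label{S2}

\subsection{Notation}

Constants $c,C>0$ depend only on $N$, $p$ and the exponents $\vt,\lambda$ in use, unless we say otherwise. We write $A\asymp B$ if $cB\le A\le CB$. We use repeatedly that
\[
mq=p,\qquad m(q-1)=1,\qquad m(k+1)=k,\qquad qk=\tfrac p{2-p},\qquad q>2 .
\]
The symmetry $v\mapsto L^{qk}v(\tau,Ly)$ of \eqref{R} allows us to take $D=1$. Put
\[
r=|y|,\quad s=\frac{r^q}{qk},\quad W=1+s,\quad V=V_1=W^{-k},\quad w=v^{-1/k},\quad f=v-V,\quad \phi=W^{k+1}f .
\]
Then $\partial_rV=-r^{q-1}W^{-k-1}$ and $\ba(\nabla V)=-yV$. For a fixed $\vt\in(0,1]$ we measure the error by
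\[
\ve(\tau)=\sup_{\rn}\frac{|\phi(\tau)|}{W^\vt}=\sup_{\rn}W^{1-\vt}\Big|\frac{v(\tau)}V-1\Big| .
\]
For $\vt=1$ this is the uniform relative error. When it is small, it is comparable to $\sup|w-W|W^{-\vt}$.

\subsection{Known properties of solutions}

Solutions of \eqref{CPLE} are the weak solutions of DiBenedetto and Herrero \cite{DH}, as in \cite{BSS,BCS}. Those considered here are continuous and bounded for $t>0$, and continuous in $L^1_{\rm loc}$ up to $t=0$. We use the following facts.

\smallskip
(P1) \emph{Comparison.} Ordered data give ordered solutions; see \cite{DH} and \cite[Section 3.3]{BCS}. In particular \eqref{H} persists in time. Also, a subsolution $v_1$ and a supersolution $v_2$ of \eqref{R} that are ordered on the parabolic boundary of a bounded cylinder are ordered inside. Indeed, testing with $(v_1-v_2)_+$ gives $\frac d{d\tau}\|(v_1-v_2)_+\|_2^2\le N\|(v_1-v_2)_+\|_2^2$. This extends to unbounded cylinders if both functions vanish at spatial infinity, locally uniformly in time: replace $v_2$ by $v_2+\epsilon e^{N\tau}$. The same holds for \eqref{CPLE}.

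\smallskip
(P2) \emph{Regularity.} Let $u$ be a bounded continuous weak solution of $\partial_tu=\Delta_pu$ in a cylinder. On interior cylinders, including their top, $u$ and $\nabla u$ are bounded in a H\"older space. The exponent and the bound depend only on $N$, $p$, the cylinders and $\|u\|_\infty$. See \cite[Theorem 1.1]{IJS}, together with \cite{JLM}. Equation \eqref{R} is autonomous, and the change of variables with $R(0)=1$ is smooth near $t=0$. Hence these estimates hold for bounded solutions of \eqref{R}, uniformly as $\tau\to\infty$, for every $p\in(1,2)$.

\smallskip
(P3) \emph{The good range.} Let $p>p_c$ and $0\le u_0\in L^1$. Then mass is conserved, the flow is an $L^1$-contraction, and $\|u(t)-\B_M(t)\|_{L^1}\to0$; see \cite{BSS}. By \cite[Theorem 2.1]{BIV}, for all $x$ and all $t,L>0$,
\begin{equation}\label{smooth}
u(t,x)\le Ct^{-N\beta}\Big(\int_{B_L(x)}u_0\Big)^{p\beta}+C\big(tL^{-p}\big)^{\frac1{2-p}} .
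\end{equation}

\subsection{Radial barriers}

Let $\Phi=\Phi(\tau,s)>0$ be smooth, with $\Phi_s>0$. The flux in \eqref{R} of the function $\Phi^{-k}$ is $\Phi^{-k}(1-\Phi_s^m)y$, which is $C^1$ also at $y=0$. Taking its divergence, we find that $\Phi^{-k}$ solves \eqref{R} if and only if
\begin{equation}\label{F}
\Phi_\tau=\cF[\Phi]:=\frac\Phi k\big[N(\Phi_s^m-1)+ps\,\Phi_s^{m-1}\Phi_{ss}\big]-qs\,\Phi_s(\Phi_s^m-1).
\end{equation}
By (P1), $\Phi$ is an upper barrier for $w$ if $\Phi_\tau\ge\cF[\Phi]$, and a lower barrier if $\Phi_\tau\le\cF[\Phi]$. For $\Phi=W+\psi$ with $|\psi_s|\le\frac12$,
\begin{equation}\label{Fexp}
\cF[\Phi]=\frac\Phi k(mN\psi_s+ps\psi_{ss})-ps\psi_s+O\big((\Phi+s)|\psi_s|(|\psi_s|+s|\psi_{ss}|)\big).
\end{equation}
The linear part of this expression is
\[
\cL_0\psi=\frac Wk(mN\psi_s+ps\psi_{ss})-ps\psi_s=mWr^{2-q}\Big(\psi_{rr}+\frac{N+1-q}r\psi_r\Big)-mr\psi_r .
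\]
For every $\vt\le1$ and small $|A|$, direct computation gives
\begin{equation}\label{LW}
\cL_0W^\vt=-\lambda_\vt W^\vt+\tfrac pk\vt(k+1-\vt)W^{\vt-1},\qquad \cF[W+AW^\vt]=A\cL_0W^\vt+O(A^2W^\vt).
\end{equation}

In the rest of this section and in Sections \ref{S3} and \ref{S4}, $v\ge0$ is a continuous solution of \eqref{R} on $[0,\infty)\times\rn$ that vanishes at spatial infinity, locally uniformly in $\tau$.

\begin{lem}\label{short}
There is $C_0\ge1$ such that, if $\ve(\tau_0)$ is small enough, then $\ve\le C_0\,\ve(\tau_0)$ on $[\tau_0,\tau_0+2]$.
\end{lem}
\begin{proof}
By \eqref{LW}, $|\cF[W+AW^\vt]|\le C|A|W^\vt$. So $W\pm C\ve(\tau_0)e^{C(\tau-\tau_0)}W^\vt$ are barriers on this interval.
\end{proof}

\section{Linearisation away from the origin}\label{S3}

The next lemma says that a solution which is close to a smooth solution without critical points is smooth. This principle is familiar from \cite{Sa}. Here we track its dependence on the scale.

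\begin{lem}\label{flat}
Let $h\in(0,1]$. There are $\eta_0,C>0$, depending on $N,p,h$, with the following properties.
\begin{enumerate}
\item[(a)] Let $\vr>0$ and $\eta\le\eta_0\min\{1,\vr^q\}$. Suppose that $|f|\le\eta V$ in $[\tau-h,\tau]\times\{\vr/4\le r\le4\vr\}$. Then $v$ is smooth in a backward neighbourhood of $\{\tau\}\times\{r=\vr\}$, and on this sphere $|\nabla^jf|\le C\eta\vr^{-j}V$ for $j=1,2$.
\item[(b)] If $\vr\le1$ and $|f|\le\vr^q$ in $[\tau-h,\tau]\times B_{4\vr}$, then $|\nabla f(\tau)|\le C\vr^{q-1}$ in $B_\vr$.
\end{enumerate}
\end{lem}
\begin{proof}
Shift $\tau$ to $0$ and return to the original variables, with $R(0)=1$. Let $u$ and $U$ correspond to $v$ and $V$. Fix $t_0>0$ such that $|\log R|\le\min\{h,\log2\}$ on $[-t_0,0]$. Define
\[
\tilde u(t,x)=\vr^{-q}\big(u(\vr^qt,\vr x)-1\big)\quad\text{if }\vr\le1,\qquad \tilde u(t,x)=\vr^{qk}u(t,\vr x)\quad\text{if }\vr>1,
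\]
and define $\tilde U$ in the same way. Both solve the $p$-Laplace equation. Now $U$ is a smooth function of $(t,|x|^q)$ with $U(0,0)=1$, and for $\vr>1$ we have $\tilde U=R^{-N}(\vr^{-q}+|x/R|^q/(qk))^{-k}$. Hence, on $Q=[-t_0,0]\times\{\frac12\le|x|\le2\}$, all derivatives of $\tilde U$ are bounded and $|\nabla\tilde U|\ge c$, uniformly in $\vr$. Moreover,
\[
|\tilde u-\tilde U|\le C\tilde\eta\quad\text{in }Q,\qquad\text{where }\tilde\eta=\eta/\min\{1,\vr^q\}\le\eta_0 .
\]

By (P2) and interpolation, $|\nabla\tilde u-\nabla\tilde U|\le c/2$ in a smaller cylinder if $\eta_0$ is small. There $\tilde u$ solves a uniformly parabolic equation with H\"older coefficients. By Schauder theory \cite{LSU} it is smooth, with uniform interior bounds. The difference $\tilde u-\tilde U$ solves a linear equation in divergence form, with matrix $\int_0^1D\ba(\nabla\tilde U+\theta\nabla(\tilde u-\tilde U))\,d\theta$. This matrix is smooth and uniformly elliptic. So $|\nabla^j(\tilde u-\tilde U)|\le C\tilde\eta$ at $t=0$, $|x|=1$. Scaling back gives (a).

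In (b), $\tilde u$ is uniformly bounded on $[-t_0,0]\times B_2$, and the claim follows from (P2).
\end{proof}

Let $\Delta_S$ be the Laplacian of the unit sphere, and put $\cL=\cL_0+Wr^{-q}\Delta_S$.

\begin{coro}\label{lin}
Suppose that $\ve\le E$ on $[\tau-1,\tau]$, with $E>0$ small enough. Then at time $\tau$, for $r\ge K_0E^{1/q}$ with $K_0$ a large constant,
\begin{equation}\label{lineq}
|\nabla^j\phi|\le CEr^{-j}W^\vt\quad(j\le2),\qquad \phi_\tau=\cL\phi+g,\qquad |g|\le CE^2(1+r^{-2q})W^\vt .
\end{equation}
In addition, $|\nabla f(\tau,y)|\le CE\,V(y)/|y|$ for all $y\ne0$.
\end{coro}
\begin{proof}
Lemma \ref{flat}(a), with $\eta=CEW^{\vt-1}$, gives $|\nabla^jf|\le CEr^{-j}W^{\vt-k-1}$ for $r\ge K_0E^{1/q}$. This proves the first bound, and the last assertion in this region. For smaller $r$, part (b) gives $|\nabla f|\le CE^{1-1/q}\le CE/r$.

Let $P=I-(2-p)r^{-2}y\otimes y$. Then $D\ba(\nabla V)=Wr^{2-q}P$, and $m(k+1)=k$ yields
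\[
D\ba(\nabla V)\nabla f+yf=W^{-k}r^{2-q}P\nabla\phi,\qquad W^{k+1}\dv\big(W^{-k}r^{2-q}P\nabla\phi\big)=\cL\phi .
\]
Thus $g=W^{k+1}\dv\big(\ba(\nabla V+\nabla f)-\ba(\nabla V)-D\ba(\nabla V)\nabla f\big)$. Put $\Theta=EW^\vt r^{-q}$, which is small if $K_0$ is large and $E$ is small. We have
\[
|\nabla f|+r|\nabla^2f|\le C\Theta|\nabla V|,\qquad r|\nabla^2V|\le C|\nabla V| .
\]
Taylor's formula bounds the divergence by $C\Theta^2|\nabla V|^m/r=C\Theta^2V$. Hence $|g|\le CE^2W^\vt(W/r^q)^2$.
\end{proof}

\section{A Duhamel inequality for the relative error}\label{S4}

In this section we assume that $\int f(\tau)\,dy=0$ for all $\tau$, and that one of the following cases holds:
\begin{enumerate}
\item[(A)] $\kappa>0$, $\vt=1$, $0<\lambda\le\kappa$ and $\lambda<1$;
\item[(B)] $\kappa\le0<\vt_*$, $\vt=\vt_*$ and $\lambda=\Lambda$;
\item[(C)] $\kappa\ge1$, $\vt=1$ and $\lambda=\kappa$.
\end{enumerate}
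In each case $\vt<2\vt_*$ and $\lambda\le\lambda_\vt$. In case (B) we have $q\vt\le q/2<q-1$. In case (C) we have $2-p\le\frac1{N+1}$, so that
\begin{equation}\label{mom}
qk-N=\frac\kappa{2-p}\ge N+1>\frac{N+1}N\ge q-1 .
\end{equation}

\subsection{One-dimensional quantities}

Let $d\omega$ be the normalised measure on the unit sphere. Let $\Pi_j$ be the projection onto spherical harmonics of degree at least $j$. Define
\[
\phi_0=\int\phi(\tau,r\omega)\,d\omega,\qquad \phi_1=\int\phi(\tau,r\omega)\,\omega\,d\omega,\qquad Z_j=\|\Pi_j\phi(\tau,r\,\cdot)\|_{L^2(d\omega)}\quad(j=1,2),
\]
and define $g_0,g_1$ from $g$ in the same way. Put $\cL_j=\cL_0-j(j+N-2)Wr^{-q}$. Where \eqref{lineq} holds,
\begin{equation}\label{modes}
\partial_\tau\phi_j=\cL_j\phi_j+g_j\quad(j=0,1),\qquad \partial_\tau Z_j\le\cL_jZ_j+\sup_\omega|g|\quad\text{on }\{Z_j>0\}.
\end{equation}
For the inequality, multiply the equation by $\psi=\Pi_j\phi$ and integrate over the sphere. Then use $\langle\psi,\psi_{rr}\rangle\le Z_j\partial_r^2Z_j$ and $\langle\psi,\Delta_S\psi\rangle\le-j(j+N-2)Z_j^2$. We also record that
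\begin{equation}\label{pow}
\cL_jr^\theta=\big[m\theta(\theta+N-q)-j(j+N-2)\big]Wr^{\theta-q}-m\theta r^\theta .
\end{equation}
For $j=1$ the bracket equals $m(\theta-q+1)(\theta+N-1)$.

In particular, $\xi_0=1$ and $\xi_1=r^{q-1}$ satisfy $\cL_j\xi_j=-j\xi_j$. They correspond to changes of $D$ and to translations. With $\mu=W^{-k-1}r^{N-1}$ and $\sigma=mW^{-k}r^{N+1-q}$ we have $\cL_0=\mu^{-1}\partial_r(\sigma\partial_r)$. Therefore
\begin{equation}\label{green}
\mu\xi_j(\cL_j+j)\psi=\big(\sigma\xi_j^2(\psi/\xi_j)'\big)'\qquad(j=0,1).
\end{equation}
Introduce the tail moments and their natural sizes
\[
T_j(\tau,r)=\int_r^\infty\phi_j\xi_j\mu\,dr',\qquad G_0=r^NW^{\vt-k-1},\qquad G_1=r^{N+q-1}W^{-k}.
\]
The index $j=1$ is used only in case (C). By $\vt<2\vt_*$ and \eqref{mom}, $G_j$ behaves like a negative power of $r$ at infinity. Also $W^\vt\xi_j\mu\asymp G_j/r$. Since $T_0(\tau,0)=0$, integration from $0$ or from $\infty$ gives, with $b(\tau):=T_1(\tau,0)$,
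\begin{equation}\label{size}
|T_0|\le C\ve G_0\ \ (r>0),\qquad |T_1|\le C\ve G_1\ \ (r\ge1),\qquad |T_1-b|\le C\ve G_1\ \ (r\le1).
\end{equation}

Fix the exponents
\[
\delta=\frac1{2(N+3q)^2},\qquad \delta_1=(N+q)\delta,\qquad \alpha=\frac\delta2,\qquad \gamma_0=\frac1{1+\delta}.
\]
Suppose that $\ve\le E$ on $[\tau-1,\tau]$, with $E$ small, and let $r\ge E^{\delta_1}$. Then \eqref{lineq} applies, because $\delta_1<1/q$. Since $(N+3q)\delta_1\le\frac12$,
\begin{equation}\label{err}
|g|\le CE^{3/2}W^\vt,\qquad \int_r^\infty|g_j|\xi_j\mu\,dr'\le CE^{2-(N+3q)\delta_1}G_j\le CE^{3/2}G_j .
\end{equation}
Multiply \eqref{modes} by $\xi_j\mu$, integrate over $(r,\infty)$ and use \eqref{green}. The boundary term at infinity vanishes, because it is $O(G_j)$. We obtain
\begin{equation}\label{Teq}
\partial_\tau T_j=-jT_j-\sigma\xi_j^2(\phi_j/\xi_j)'+O(E^{3/2}G_j)=\cM_jT_j+O(E^{3/2}G_j),
\end{equation}
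where $\cM_jT:=\sigma\xi_j^2\big(T'/(\xi_j^2\mu)\big)'-jT$.

\subsection{Explicit supersolutions}

In each case we follow the quantities $z$ in the table below. Each comes with an operator $\cM$ and a weight $G$, and $G\asymp r^\nu$ near $0$. Here $\theta=\min\{q\vt,q-1\}$ and $K$ is a large constant. The weights of $Z_1$ and $Z_2$ are comparable to $W^\vt$.
\[
\begin{array}{c|c|c|c|c}
\text{cases}&z&\cM&G&\nu\\\hline
\text{(A), (B), (C)}&\pm T_0&\cM_0&G_0&N\\
\text{(A), (B)}&Z_1&\cL_1&W^\vt+Kr^\theta&0\\
\text{(C)}&\pm\text{ components of }T_1&\cM_1&G_1&N+q-1\\
\text{(C)}&Z_2&\cL_2&r^q+N(2-p)/p&0
\end{array}
\]
Let $H=r^{\nu-1/2}\chi(r)$, where $\chi\ge0$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$.

\begin{lem}\label{super}
In each row, $\cM G\le-\lambda G$ and $(\cM+2\lambda)H\le CG$ on $(0,\infty)$.
\end{lem}
\begin{proof}
\emph{The moments.} If $G=\sigma\xi_j^2(\psi/\xi_j)'$, then \eqref{green} gives
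\[
(\cM_j+\lambda)G=\sigma\xi_j^2\big((\cL_j+\lambda)\psi/\xi_j\big)'.
\]
Up to positive factors, $G_0$ arises from $\psi=W^\vt$ and $G_1$ from $\psi=r^q$. By \eqref{LW} and \eqref{pow},
\[
(\cL_0+\lambda_\vt)W^\vt=\tfrac pk\vt(k+1-\vt)W^{\vt-1},\qquad \frac{(\cL_1+\kappa)r^q}{\xi_1}=(mN+1)r^{1-q}-\frac{N-1}{qk}\,r .
\]
Both functions are nonincreasing, and $\lambda\le\lambda_\vt$. This proves $\cM_jG_j\le-\lambda G_j$.

\emph{The norm $Z_1$.} By \eqref{LW}, $(\cL_1+\lambda)W^\vt\le C-(N-1)r^{-q}$. By \eqref{pow}, $(\cL_1+\lambda)r^\theta\le-cr^\theta$, with $c=1-\lambda$ in case (A) and $c=\frac{N-1}{qk}$ in case (B). So $(\cL_1+\lambda)G\le0$ if $K$ is large.

\emph{The norm $Z_2$.} By \eqref{pow}, $\cL_2r^q=-N(2-p)W-pr^q$. Since $\cL_21\le0$, we get $\cL_2G\le-pG\le-\kappa G$.

\emph{The function $H$.} As $r\to0$ we have $\cM_jr^n=\big(mn(n-N-2j(q-1))+o(1)\big)r^{n-q}$. The coefficient is negative for $n=\nu-\frac12$. For $\cL_1$ and $\cL_2$, the bracket in \eqref{pow} at $\theta=-\frac12$ is at most $-m(q-\frac12)(N-\frac32)<0$. In all rows, therefore, $(\cM+2\lambda)H\le0$ near $0$. Away from $0$ this function is smooth and compactly supported.
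\end{proof}

\subsection{Recovering the uniform error}

For $r_0\in(0,1]$, let $\cN(\tau)$ be the largest of the numbers $\sup_{r\ge r_0}z/G$, as $z$ runs over the quantities of the case at hand.

\begin{lem}\label{recover}
There are $r_0$ and $C$ such that, if $\eta:=\ve(\tau-2)$ is small enough, then
\[
\ve(\tau)\le\tfrac12e^{-2\lambda}\eta+C\sup_{[\tau-1,\tau]}\cN .
\]
\end{lem}
\begin{proof}
Write $\bar\cN$ for the supremum. We shall fix $r_0$ first, and then take $\eta$ small. The constants below do not depend on $r_0$.

\emph{The region $r\ge r_0$.} By Lemma \ref{short} and Corollary \ref{lin}, we have $|\phi|+r|\nabla\phi|\le C\eta W^\vt$ there, at all times in $[\tau-1,\tau]$. Let $h\in(0,1)$. The difference $T_j(r)-T_j((1+h)r)$ is bounded by $C\bar\cN G_j(r)$. It is the integral of $\phi_j$ against a measure of mass comparable to $hG_jW^{-\vt}$. Hence $|\phi_j|\le C(h\eta+\bar\cN/h)W^\vt$. Together with the bound on $Z_1$ or $Z_2$, this gives
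\[
\|\phi(r\,\cdot)\|_{L^2(d\omega)}\le C(h\eta+\bar\cN/h)W^\vt .
\]
Now average over spherical caps of radius $d\in(0,1)$, which costs a factor $d^{-(N-1)/2}$, and take $h=d^{(N+1)/2}$. We find
\begin{equation}\label{outer}
|\phi|\le C\big(d\,\eta+d^{-N}\bar\cN\big)W^\vt\qquad\text{on }[\tau-1,\tau]\times\{r\ge r_0\}.
\end{equation}

\emph{The region $r\le r_0$.} Let $s_0=r_0^q/(qk)$. Let $\eta'\le C\eta$ be the maximum of $|w-W|$ on $[\tau-1,\tau]\times\partial B_{r_0}$. For $\tau'\in[\tau-1,\tau]$ consider
\[
\Phi^\pm=W\pm\big[\eta'+A(\tau')(2-s/s_0)\big],\qquad A(\tau')=C\eta\,e^{-c(\tau'-\tau+1)/s_0}.
\]
They enclose $w$ on the parabolic boundary of $[\tau-1,\tau]\times B_{r_0}$. They are affine in $s$, so \eqref{F} reads $\cF[\Phi]=(\Phi_s^m-1)(N\Phi/k-qs\Phi_s)$. If $s_0$ and $\eta/s_0$ are small, the second factor is at least $N/(2k)$. For a suitable $c=c(N,p)$ we then have
\[
\pm\cF[\Phi^\pm]\le-2cA/s_0\le\pm\partial_{\tau'}\Phi^\pm .
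\]
So $\Phi^\pm$ are barriers, and $|\phi(\tau)|\le C(\eta'+e^{-c/s_0}\eta)$ in $B_{r_0}$. Bounding $\eta'$ by \eqref{outer}, we conclude that
\[
\ve(\tau)\le C(d+e^{-c/s_0})\eta+Cd^{-N}\bar\cN .
\]
It remains to choose $d$ and $r_0$ small.
\end{proof}

\subsection{The translation mode}

The vector $b(\tau)$ is a positive multiple of $\int v(\tau,y)|y|^{q-2}y\,dy$. It replaces the centre of mass.

\begin{lem}\label{trans}
In case (C), suppose that $\ve(\tau)\le E(\tau)=E_0e^{-\gamma\tau}$ for all $\tau\ge0$, with $E_0$ small and $\gamma_0\le\gamma\le\kappa$. Then $b_\infty=\lim_{\tau\to\infty}e^\tau b(\tau)$ exists, $|b_\infty|\le CE_0$, and
\[
|b(\tau)-e^{-\tau}b_\infty|\le CE(\tau)^{1+\delta_1}\qquad\forall\,\tau\ge1 .
\]
\end{lem}
\begin{proof}
Fix $\tau\ge1$, $E=E(\tau)$ and $r=E^{\delta_1}$. On the time interval $[\tau,\tau+1]$, the bounds \eqref{lineq} give $|\sigma\xi_1^2(\phi_1/\xi_1)'|\le CEr^{N-1}$. Since $N\ge2$, \eqref{Teq} yields $|\partial_\tau T_1+T_1|\le CE^{1+\delta_1}$ at this radius. By \eqref{size}, also $|T_1-b|\le CE^{1+\delta_1}$ there. Hence
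\[
|e^hb(\tau+h)-b(\tau)|\le CE(\tau)^{1+\delta_1}\qquad(0\le h\le1).
\]
As $(1+\delta_1)\gamma_0>1$, the increments of $e^\tau b(\tau)$ are bounded by a geometric series. Summing it gives the claims.
\end{proof}

\subsection{The main estimate}

\begin{prop}\label{duh}
There are $E_*,C>0$ with the following property. Suppose that $\ve(\tau)\le E(\tau)=E_0e^{-\gamma\tau}$ on $[0,\bar\tau]$, with $0<E_0\le E_*$ and $0<\gamma\le\lambda$. In case (C), suppose also that this bound holds for all $\tau\ge0$, that $\gamma\ge\gamma_0$, and that $b_\infty=0$. Then, on $[0,\bar\tau]$,
\[
\ve(\tau)\le CJ(\tau),\qquad J(\tau):=\ve(0)e^{-\lambda\tau}+\int_0^\tau e^{-\lambda(\tau-\tau')}E(\tau')^{1+\alpha}\,d\tau' .
\]
\end{prop}
\begin{proof}
For $\tau\le2$ this follows from Lemma \ref{short}, so let $\bar\tau>2$. Put $\rho(\tau)=E(\tau)^\delta$ and
\[
\Omega=\{(\tau,r):1\le\tau\le\bar\tau,\ r\ge\rho(\tau)\}.
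\]
We take $E_*$ so small that $\rho\le\min\{r_0,\frac12\}$. Let $(z,\cM,G)$ be a row of the table.

\emph{Step 1: inequalities in $\Omega$.} By \eqref{modes}, \eqref{err} and \eqref{Teq},
\[
z_\tau\le\cM z+CE^{1+\alpha}G\qquad\text{on }\Omega\cap\{z>0\}.
\]
We also claim that
\begin{equation}\label{apriori}
z\le C(\ve+E^{1+\alpha})G\le CEG\qquad\text{in }\Omega .
\end{equation}
For $Z_j$ this is clear, and for $T_0$ it is \eqref{size}. For $T_1$, combine \eqref{size} with Lemma \ref{trans}, which gives $|b|\rho^{-(N+q-1)}\le CE^{1+\delta}$.

\emph{Step 2: comparison.} Define
\[
\bar z=A(\tau)G+C_1E^{1+\alpha}H,\qquad A'=-\lambda A+C_2E^{1+\alpha},\qquad A(1)=C_2\big(\ve(0)+E_0^{1+\alpha}\big).
\]
On the curve $r=\rho(\tau)$ we have $E^{1+\alpha}H=E\rho^\nu\asymp EG$. So $z\le\bar z$ there if $C_1$ is large. Since $(1+\alpha)\gamma\le2\lambda$, Lemma \ref{super} gives
\[
\bar z_\tau-\cM\bar z\ge(C_2-CC_1)E^{1+\alpha}G .
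\]
For large $C_2$, the function $\bar z$ is thus a supersolution of the inequality in Step 1. By \eqref{apriori} and Lemma \ref{short}, it also lies above $z$ at $\tau=1$.

At infinity the coefficients of $\partial_r^2$, $\partial_r$ and $1$ in $\cM$ are $O(r^2)$, $O(r)$ and $O(1)$. Hence $\cM(rG)<C'rG$ for $r\ge\rho(\bar\tau)$, with some $C'$ depending on $\rho(\bar\tau)$. For $\epsilon>0$, the function $\bar z+\epsilon e^{C'\tau}rG$ is a positive strict supersolution. It exceeds $z$ on the parabolic boundary of $\Omega$ and, by \eqref{apriori}, for large $r$. At a first contact point we would have $z>0$, and the two differential inequalities would contradict each other. Letting $\epsilon\to0$, we get $z\le\bar z$ in $\Omega$.

For $\tau\ge1$ we have $A+E^{1+\alpha}\le CJ$. For $r\ge r_0$ we have $H\le CG$. Therefore $\cN\le CJ$ on $[1,\bar\tau]$.

\emph{Step 3: conclusion.} The function $e^{\lambda\tau}J(\tau)$ is nondecreasing. So Lemma \ref{recover} gives
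\[
\frac{\ve(\tau)}{J(\tau)}\le\frac12\,\frac{\ve(\tau-2)}{J(\tau-2)}+C\qquad(2\le\tau\le\bar\tau),
\]
and the claim follows by induction.
\end{proof}

\begin{coro}\label{local}
In cases (A) and (B), if $\ve(0)$ is small enough, then $\ve(\tau)\le C\ve(0)e^{-\lambda\tau}$ for all $\tau\ge0$.
\end{coro}
\begin{proof}
We may assume that $\ve(0)>0$. Suppose that $\ve\le K\ve(0)e^{-\lambda\tau}$ on $[0,n]$, which is true for $n=0$ and any $K\ge1$. Assume that $K\ve(0)\le E_*$ and $K^{1+\alpha}\ve(0)^\alpha\le1$. Proposition \ref{duh} with $\gamma=\lambda$ gives $\ve\le C_3\ve(0)e^{-\lambda\tau}$ on $[0,n]$, where $C_3\geq1$ does not depend on $K$ or $n$. By Lemma \ref{short}, $\ve\le C_0C_3e^\lambda\ve(0)e^{-\lambda\tau}$ on $[0,n+1]$. With $K=C_0C_3e^\lambda$ and $\ve(0)$ small, the induction closes.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}\label{S5}

Let $p>p_c$, $\vt=1$ and $M_\star=\int V$. For $L>0$, the function $L^{qk}\|u_0\|_{\X}^{-1}u(t_\star t,Lx)$ solves \eqref{CPLE}, and its datum has $\X$-norm $1$. Its mass is $M_\star$ if $L=(M_\star^{2-p}M^{p-2}t_\star)^\beta$. So we may assume that
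\begin{equation}\label{norm}
M=M_\star,\qquad \|u_0\|_{\X}=t_\star=1 .
\end{equation}
We use $R=e^\tau=(\kappa t)^\beta$. Then $\B_{M_\star}$ becomes $V$, $\int f=0$, and $e^{-\kappa\tau}=(\kappa t)^{-1}$.

We first need a version of the convergence theorem of \cite{BSS} that is uniform in the data. It relies on the global Harnack principle of that paper, whose short proof we include to track the constants.

\begin{lem}\label{enter}
As $\tau\to\infty$, $\ve(\tau)\to0$ uniformly over the data satisfying \eqref{norm}.
\end{lem}
\begin{proof}
Use \eqref{smooth} with $L=\max\{1,|x|/2\}$. Since $(qk-N)p\beta=qk$, we get $u(1,x)\le C(1+|x|)^{-qk}$. This is at most $\B_{M_2}(t_2,x)$ for suitable $t_2,M_2$ depending on $N,p$. Hence
\begin{equation}\label{up}
u(t)\le\B_{M_2}(t-1+t_2)\qquad\forall\,t\ge1 .
\end{equation}
By \eqref{up} and (P2), the set of all functions $u(2)$ is totally bounded in $L^1$. Choose a finite net in this set and apply (P3). It follows that $\|v(\tau)-V\|_{L^1}\to0$ uniformly in the data. By \eqref{up} and (P2), $\nabla v$ is uniformly bounded for large $\tau$. So $\|v(\tau)-V\|_\infty\to0$, again uniformly.

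In particular, $u\ge c$ on $[t_1,t_1+1]\times\overline{B_1}$ for some $t_1,c$ depending on $N,p$. Take $M_1$ so small that $\B_{M_1}\le c$ on $(0,1]\times\partial B_1$ and on $\{1\}\times B_1$. Comparison outside $B_1$ with $\B_{M_1}(t-t_1)$ shows that $u(t_1+1)\ge\B_{M_1}(1)$ in $\rn$. Thus $u(t)\ge\B_{M_1}(t-t_1)$ for $t\ge t_1+1$.

In the rescaled variables, $\B_{M'}(t+T)$ equals $(1+T/t)^{\frac1{2-p}}\big(D'(1+T/t)^{\beta q}+s\big)^{-k}$ for some $D'>0$. The two bounds on $u$ therefore give $|v/V-1|\le C(t^{-1}+W^{-1})$ for large $t$. Together with the uniform convergence of $v$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
On any interval $1\le t\le C$, both estimates follow from \eqref{up} and $u\ge0$, provided that $|x_\infty|\le C$. So we consider only $\tau\ge C(N,p)$. Since \eqref{R} is autonomous, we can apply the results of Section \ref{S4} after a shift of $\tau$. All shifts below are bounded in terms of $N$ and $p$.

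\emph{The case $\kappa<1$.} Lemma \ref{enter} and Corollary \ref{local}, in case (A) with $\lambda=\kappa$, give $\ve\le Ce^{-\kappa\tau}\le C/t$. Both claims follow, with $x_\infty=0$.

\emph{The case $\kappa\ge1$.} The same argument with $\lambda=\gamma_0$ gives $\ve\le Ce^{-\gamma_0\tau}$. Put $\mathbf e(y)=|y|^{q-2}y$. By Lemma \ref{trans}, the limit $\mathbf b=\lim e^\tau\int v\,\mathbf e\,dy$ exists and $|\mathbf b|\le C$. By symmetry, $\int V\,D\mathbf e\,dy=c_0I$ with $c_0>0$. Define
\[
x_\infty=\mathbf b/c_0,\qquad \hat v(\tau,y)=v(\tau,y+e^{-\tau}x_\infty).
\]
Then $\hat v$ is the solution of \eqref{R} that corresponds to $u(t,\cdot+x_\infty)$. Since $\nabla\log V$ is bounded, its relative error satisfies $\hat\ve\le Ce^{-\gamma_0\tau}$. By \eqref{mom} and dominated convergence,
\[
e^\tau\int\hat v\,\mathbf e\,dy=e^\tau\int v(\tau,y)\,\mathbf e(y-e^{-\tau}x_\infty)\,dy\longrightarrow\mathbf b-c_0x_\infty=0 .
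\]
Thus $b_\infty=0$ for $\hat v$, and this property survives shifts of $\tau$.

Suppose that $\hat\ve\le Ce^{-\gamma\tau}$ with $\gamma_0\le\gamma<\kappa$. Proposition \ref{duh}, in case (C), gives the same bound with $\gamma$ replaced by $\min\{\kappa,(1+\frac\alpha2)\gamma\}$. Indeed, $J\le Ce^{-\kappa\tau}$ if $(1+\alpha)\gamma>\kappa$, and $J\le C(1+\tau)e^{-(1+\alpha)\gamma\tau}$ otherwise. After a number of steps depending only on $N$ and $p$, we reach $\hat\ve\le Ce^{-\kappa\tau}$. This is \eqref{rate2}. Translating back adds at most $Ce^{-\tau}\le Ct^{-\beta}$ to the relative error, which proves \eqref{rate1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply the last assertion of Corollary \ref{lin} to $v$, with $E=Ce^{-\min\{1,\kappa\}\tau}$, and to $\hat v$, with $E=Ce^{-\kappa\tau}$. Here $\hat v=v$ if $\kappa<1$. Then return to the original variables.
\end{proof}

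\section{Proof of Theorem \ref{T3}}\label{S6}

We normalise $D=1$ and enlarge the interval $[D_2,D_1]$ so that $D_2<1<D_1$. Constants may now depend on $v_0$. By \eqref{H} and (P1), at all times
\begin{equation}\label{trap}
D_2+s\le w\le D_1+s,\qquad |f|\le CW^{-k-1}.
\end{equation}

\subsection{Barriers when $\vt_*\le0$}\label{S61}

The hypothesis in (ii) says that $|w(0)-W|\le K'W^\vt$ for some $K'$. If $\vt_*<0$, we may assume that $\vt_*\le\vt<0$. For large $S$ consider
\[
\Phi=W+\psi,\qquad \psi=A(\tau)(1+s/S)^\vt,\qquad -1+\tfrac14D_2\le A\le2D_1 .
\]
Then $\frac14D_2+s\le\Phi\le CW$ and $|\psi_s|\le C/S$. So \eqref{Fexp} gives
\[
\cF[\Phi]=\frac{\vt\psi}{S+s}\,\Gamma,\qquad \Gamma=\frac\Phi k\Big[mN-p(1-\vt)\frac s{S+s}\Big]-ps+O(W/S).
\]
If $S$ is large, the choices $A(0)=D_1$ and $A(0)=-1+\frac12D_2$ enclose $w(0)$. For $s\le\epsilon S$ with $\epsilon$ small, this follows from \eqref{trap}. For $s\ge\epsilon S$ it follows from the hypothesis, since there $(1+s/S)^\vt\ge c_\epsilon S^{|\vt|}s^\vt$.

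\emph{The case $\vt_*<0$.} The bracket in $\Gamma$ is at least $p(k+\vt-2\vt_*)$, which exceeds $pk$. Hence $\Gamma\ge cW$ for large $S$. It follows that $A(\tau)=A(0)e^{-c'\tau/S}$ gives barriers for some $c'>0$. In particular $\sup|w-W|W^{-\vt}\to0$.

Once this quantity is small, we use the barriers $W\pm A(\tau)W^\vt$ with $A'=-\lambda_\vt A+CA^2$. They are admissible by \eqref{LW}, because $\cL_0W^\vt\le-\lambda_\vt W^\vt$ for $\vt<0$. Thus $|w-W|\le Ce^{-\lambda_\vt\tau}W^\vt$. This proves (ii) when $\vt_*<0$.

\emph{The case $\vt_*=0$.} We still have $|\Gamma|\le CW$, so $|\cF[\Phi]|\le C|\psi|$ with $C$ independent of $S$ and $K'$. Hence $A(0)e^{C\tau}$ gives barriers on a time interval whose length does not depend on $K'$. Since \eqref{trap} persists, we can iterate. We obtain
\begin{equation}\label{tail}
|w-W|\le C(\bar\tau)W^\vt\quad\text{on }[0,\bar\tau]\times\rn,\qquad\text{for every }\bar\tau<\infty .
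\end{equation}

\subsection{Convergence when $\vt_*\ge0$}

We use the compactness argument of \cite{BBDGV,ABC,BCS}. The estimates that it needs are now available. The flux in \eqref{R} is
\[
\mathbf j=\ba(\nabla v)+yv=v\big(\ba(k\nabla W)-\ba(k\nabla w)\big).
\]
Fix $\tau_1>0$. By \eqref{trap}, $|f|\le CV/W$. So Lemma \ref{flat}(a) gives $|\nabla f|\le Cr^{-q}|\nabla V|$ for $\tau\ge\tau_1$ and large $r$, with constants depending on $\tau_1$. Hence $|\mathbf j|\le CrW^{-k-1}$ there. For a standard cut-off $\chi_L$ between $B_L$ and $B_{2L}$, with $L$ large,
\begin{equation}\label{cut}
\int|\mathbf j||\nabla\chi_L|\,dy\le CL^{N-q(k+1)}=CL^{-2q\vt_*}.
\end{equation}
If $\vt_*>0$, this shows that $\int f(\tau)\,dy$ is constant for $\tau>0$. By continuity in $L^1_{\rm loc}$ and \eqref{trap}, the constant is zero.

Consider the entropy
\[
\mathcal E(v)=\int_{\rn}\int_{V(y)}^{v(y)}\big(W(y)-\varsigma^{-1/k}\big)\,d\varsigma\,dy\asymp\int_{\rn}(w-W)^2W^{-k-1}\,dy .
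\]
It is finite at each time, by \eqref{trap} if $\vt_*>0$ and by \eqref{tail} if $\vt_*=0$. Test \eqref{R} with $(W-w)\chi_L$ and let $L\to\infty$. The term containing $\nabla\chi_L$ tends to zero, by \eqref{cut} and the same two bounds. Thus, for $\tau\ge1$,
\[
\mathcal E(v(\tau))+\int_1^\tau\!\!\int_{\rn}v\,\big(\ba(k\nabla w)-\ba(k\nabla W)\big)\cdot\nabla(w-W)\,dy\,d\tau'=\mathcal E(v(1)).
\]

Let $\tau_n\to\infty$. By (P2) and \eqref{trap}, a subsequence of $w(\tau_n+\cdot)$ converges to some $\bar w$, together with its gradient, locally uniformly on $[0,1]\times\rn$. The identity above and the strict monotonicity of $\ba$ force $\nabla\bar w=\nabla W$. So $\bar w(0)=W+\bar c$ for a constant $\bar c$.

If $\vt_*>0$, dominated convergence gives $\int(\bar w(0)^{-k}-V)\,dy=0$, and so $\bar c=0$. If $\vt_*=0$, Fatou's lemma shows that the limit has finite entropy. Since $W^{-k-1}\notin L^1$ in this case, again $\bar c=0$.

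Therefore $w(\tau)\to W$ in $C^1_{\rm loc}$. By \eqref{trap}, $\sup|w-W|W^{-\vt'}\to0$ for every $\vt'>0$. The choice $\vt'=1$ completes the proof of (ii). If $\vt_*>0$, take $\vt'=\vt_*$ and apply Corollary \ref{local} in case (B). It gives
\[
|v/V-1|\le Ce^{-\Lambda\tau}W^{\vt_*-1},
\]
which implies the estimate in (i).

\subsection{Optimality of $\Lambda$}

Let $\vt_*>0$. Take a radial $v_0\neq V$ that satisfies \eqref{H}, $\int(v_0-V)=0$ and $T_0(0,\cdot)\ge0$. For instance, move a little mass of $V$ outwards. The solution is radial, and $T=T_0=\int_r^\infty f\,r'^{N-1}dr'$ satisfies
\[
T_\tau=\tilde a\Big(T_{rr}-\frac{N-1}rT_r\Big)+rT_r,\qquad \tilde a=m\int_0^1|V_r+\theta f_r|^{p-2}\,d\theta .
\]
For $\tau,r>0$ the coefficient $\tilde a$ is comparable to $(|v_r|+|V_r|)^{p-2}$, so the equation is locally uniformly parabolic. Also, $T$ vanishes at $r=0$ and, uniformly in $\tau$, at infinity. The weak and strong maximum principles give $T>0$ for $\tau,r>0$.

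As $\tau\to\infty$, the coefficients converge locally uniformly to those of $\cM_0$. In the variable $X=\log r$, the coefficients of $\cM_0$ converge as $X\to\infty$ to those of
\[
\frac m{qk}(\partial_X+q\vt_*)^2-\Lambda .
\]
Given $\lambda>\Lambda$, choose $\epsilon>0$ with $\frac{2m}{qk}\epsilon^2<\lambda-\Lambda$, and put $\Xi=e^{-q\vt_*X}\sin^2(\epsilon X)$. For a large integer $n$ we have $(\cM_0+\lambda)\Xi>0$ on the closed interval $n\pi\le\epsilon X\le(n+1)\pi$. So, for large $\tau$, the function $e^{-\lambda\tau}\Xi$ is a subsolution on this interval, and it vanishes at the endpoints. By comparison, $T\ge ce^{-\lambda\tau}\Xi$ there.

On this interval $|T|=|\int_0^rf\,r'^{N-1}dr'|\le C\|v/V-1\|_\infty$. Hence, for every $\lambda>\Lambda$, the relative error is at least $c_\lambda e^{-\lambda\tau}$ for large $\tau$. \qed

\section{Comments and open problems}\label{S7}

\begin{enumerate}
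\item[(i)] The constant in Theorem \ref{T1} depends only on $N$ and $p$, but it is not explicit. The only non-quantitative step in its proof is the finite net in Lemma \ref{enter}.
\item[(ii)] We used $N\ge2$ in Lemmas \ref{super} and \ref{trans}. We make no claim for $N=1$, where removing the origin disconnects the space.
\item[(iii)] Theorem \ref{T2} bounds the relative error of the gradient, at the rates of Theorem \ref{T1}, in regions $|x|\ge ct^\beta$. Its weight is probably not optimal near the centre.
\item[(iv)] In Theorem \ref{T3}(ii) we do not prove that the exponent is optimal, and we obtain no rate when $\vt_*=0$. A full description of the basin of attraction of the pseudo-Barenblatt solutions, beyond \eqref{H}, remains open.
\end{enumerate}

\end{document}
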